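\documentclass[10pt,aps,onecolumn,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\eps}{\epsilon}
\newcommand{\kB}{k_{\mathrm{B}}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Density Distribution of a Photon Condensate in a Smooth Trap\\ and its Image through a Finite Aperture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density of a trapped two-dimensional photon gas is usually computed by summing eigenstates, because the local density approximation breaks down at Bose-Einstein condensation. We prove that in any trap of bounded curvature the phase-space density equals an elementary local term plus a temperature-independent function. The error is below $(\hbar\Omega/\kB T)^2/5$ at every position, on both sides of the transition. For the harmonic trap we reduce the profile to one integral with a uniform relative error, and we derive its image through a finite aperture with error bounds. The aperture cannot steepen the asymptotic thermal tail, but it does lower the fitted temperature, by an amount that we bound.
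\end{abstract}

\maketitle

\section{Introduction}
Bose-Einstein condensation of photons in a dye-filled microcavity~\cite{Klaers} has made the ideal two-dimensional Bose gas accessible to direct imaging. Greveling, Perrier, and van Oosten~\cite{Greveling} measured its radial profile and fitted it to a sum over harmonic oscillator states, of which 2000 shells were tabulated numerically. Mode sums are also used for the coherence of the gas~\cite{Damm}, and exact series are available for the harmonic trap~\cite{Mullin2000,vanZyl}. Beau and Savoie~\cite{Beau} proved the limiting forms of the condensate and the thermal cloud, each on its own length scale. Analytical work on more general traps continues to rely on the local density approximation (LDA)~\cite{Camacho}.

However, the LDA diverges when the chemical potential reaches the bottom of the trap, which happens before a condensate forms. Even in three dimensions it needs correction near the transition~\cite{Hoppeler}. It is known that the singular part of the density is described by a classical field~\cite{Prokofev}, and this idea underlies rigorous high-temperature limits of trapped gases~\cite{FKSS,LNR,Caraci}. We know of no formula, though, with an explicit error that holds at all positions and all the way through condensation. A second problem concerns the imaging. The fits of Ref.~\cite{Greveling} gave 122 to 194~K for a gas expected to be at room temperature. The authors suggested the aperture of the collecting lens as the cause, but did not model it. Momentum filtering by the optics was also noted in Ref.~\cite{Marelic2016}, and finite resolution was treated numerically in Ref.~\cite{Damm}.

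In this work we address both problems analytically, in terms of $\eps=\hbar\Omega/\kB T$. For any trap of bounded curvature we obtain a replacement for the LDA with an error below $\eps^2/5$, Eq.~(\ref{eq:main}). For the harmonic trap we obtain a formula whose \emph{relative} error is below $\eps^2/9$ at every radius and condensate size, Eq.~(\ref{eq:relative}). This is about three parts per million for the cavity of Ref.~\cite{Greveling}. We then derive the image through a circular aperture including diffraction, Eqs.~(\ref{eq:image1}) and~(\ref{eq:image2}), and compare the resulting temperature bias with the published fits.

\section{Setup}
We treat the photons as ideal bosons of mass $m$ with two polarizations, in grand canonical equilibrium. Energies are measured in units of $\hbar\Omega$ and lengths in units of $l_{\mathrm{HO}}=\sqrt{\hbar/m\Omega}$, so that $H=-\nabla^2/2+V(\bm r)$. We assume that $V$ is twice continuously differentiable, that $\inf V=0$, and that the eigenvalues of its Hessian lie in $[-1,1]$. In other words, $\Omega$ is the frequency associated with the largest curvature. The trap may be anisotropic or anharmonic and may have several wells. Spherical mirrors give $V=r^2/2$. Throughout we take
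\begin{equation}
0<\eps\le 1/10,\qquad \mu<E_0 ,
\end{equation}
where $\mu$ denotes the chemical potential and $E_0$ the ground-state energy.

The curvature bound has two consequences that we need. A Gaussian trial state centered where $V$ approaches zero gives $E_0\le1$, so that $\mu<1$. Taylor's theorem gives $0\le V(\bm r-\nabla V)\le V-|\nabla V|^2/2$, so that $|\nabla V|^2\le2V$.

Instead of the density $\rho$ we use the phase-space density per polarization,
\begin{equation}
D(\bm r)=\pi\eps\rho(\bm r)=2\pi\eps\,\langle\bm r|f_{\mathrm{BE}}(H)|\bm r\rangle,\qquad f_{\mathrm{BE}}(H)=\frac{1}{e^{\eps(H-\mu)}-1}.
\end{equation}
It is of order one in the bulk of a saturated thermal cloud.

\subsection{Imaging}
We describe the optics by a pupil function $P$ of the transverse momentum $\bm p$, as usual for partially coherent light~\cite{Hopkins}. The image is obtained by replacing $f_{\mathrm{BE}}(H)$ with $Pf_{\mathrm{BE}}(H)P^\dagger$. This model neglects vignetting and the wavelength dependence of the optics and the camera. For a circular aperture, $P=1$ for $p\le K$ and $P=0$ otherwise, and we call the image $D_K$. The largest transmitted kinetic energy is $E_K=K^2/2$, which in units of $\kB T$ equals
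\begin{equation}\label{eq:A}
A=\eps E_K=\frac{hc}{\lambda_{\mathrm{cutoff}}\kB T}\,\frac{\mathrm{NA}^2}{2n_0^2}.
\end{equation}
Here NA denotes the numerical aperture, $\lambda_{\mathrm{cutoff}}$ the cutoff wavelength, and $n_0$ the refractive index of the solvent, and we used $m=hn_0^2/(c\lambda_{\mathrm{cutoff}})$.

\section{Theory}
Expanding the Bose-Einstein distribution gives the well-known sum over loops~\cite{Mullin2000,Beau},
\begin{equation}\label{eq:loops}
D=\eps\sum_{j\ge1}k(j\eps),\qquad k(t)=2\pi\langle\bm r|e^{-t(H-\mu)}|\bm r\rangle .
\end{equation}
The heat kernel is continuous~\cite{Simon}. By the spectral theorem, $k(t)$ is a positive superposition of exponentials $e^{-tE}$ with $E\ge E_0-\mu>0$, which converges for $\operatorname{Re}t>0$. The LDA replaces it by
\begin{equation}
k_0(t)=e^{-bt}/t,\qquad b=V(\bm r)-\mu>-1 .
\end{equation}
This is accurate for short times and fails for long times. We therefore rearrange the sum such that only short times have to be approximated.

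For $a=1/2$ or $3/2$, the Abel-Plana formula reads
\begin{equation}\label{eq:AP}
\eps\sum_{j>a}k(j\eps)=\int_{a\eps}^\infty k(t)\,\dd t+S_a[k],\qquad
S_a[k]=2\eps\int_0^\infty\frac{\operatorname{Im}k(\eps a+i\eps y)}{e^{2\pi y}+1}\,\dd y .
\end{equation}
For a single exponential, this is the standard integral
\begin{equation}
\int_0^\infty\frac{\sin\alpha y}{e^{2\pi y}+1}\,\dd y=\frac1{2\alpha}-\frac1{4\sinh(\alpha/2)},
\end{equation}
and it extends to positive superpositions by Fubini's theorem.

We write $v=\eps b$. For $v>0$ we may apply Eq.~(\ref{eq:AP}) to $k_0$, which yields
\begin{equation}\label{eq:S0}
S_a[k_0]=\ln\frac{av}{1-e^{-v}}+\gamma-\Ein(av)-\sum_{1\le j<a}\frac{e^{-jv}}{j},
\end{equation}
where $\gamma$ denotes Euler's constant and $\Ein(x)=\int_0^1(1-e^{-xu})\,\dd u/u$. Both sides are real analytic in $v$ on the whole real axis. Equation~(\ref{eq:S0}) therefore also holds for $v\le0$, where the LDA itself diverges.

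\subsection{Short times}
We need to bound $\delta k=k-k_0$ at complex times. Let $t_0=\operatorname{Re}t>0$ and $\kappa=|t|/t_0\ge1$. With $\bm x$ the displacement from $\bm r$, we write $H-\mu=-\nabla^2/2+b+U$, where
\begin{equation}
U(\bm x)=V(\bm r+\bm x)-V(\bm r),\qquad |U(\bm x)-\bm g\cdot\bm x|\le x^2/2,\qquad \bm g=\nabla V(\bm r).
\end{equation}
The free heat kernel is $h_z(\bm x)=e^{-x^2/2z}/(2\pi z)$. If $z$ is a positive multiple of $t$, then $|h_z|=\kappa h_s$ with $s=\kappa^2\operatorname{Re}z$. Gaussian integration gives
\begin{equation}\label{eq:gauss}
\Big|\int Uh_z\,\dd^2x\Big|\le\kappa s,\qquad \|Uh_z\|_2\le\frac{\kappa\,(g+\sqrt s)}{\sqrt{8\pi}} ,
\end{equation}
where the term $\bm g\cdot\bm x$ drops out of the first integral by symmetry.

Applying Duhamel's formula once from each side gives the exact identity $\delta k=-I_1+I_2$, with
\begin{align}
I_1&=e^{-bt}\int_0^1\dd u\int Uh_{u(1-u)t}\,\dd^2x,\\
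I_2&=2\pi t^2\iint\dd u_1\dd u_2\,e^{-bt\sigma}\int (Uh_{u_1t})\,e^{-(1-\sigma)t(H-\mu)}(Uh_{u_2t})\,\dd^2x .
\end{align}
Here $u_1,u_2\ge0$ and $\sigma=u_1+u_2\le1$, and in $I_1$ we used $2\pi t\,h_{ut}h_{(1-u)t}=h_{u(1-u)t}$. To justify the identity, one replaces $|\bm r\rangle$ by a narrow Gaussian, which lies in the domain of $H$, and lets its width go to zero. Equation~(\ref{eq:gauss}) dominates the integrands in this limit.

The first bound in Eq.~(\ref{eq:gauss}) gives $|I_1|\le\kappa^3t_0e^{t_0}/6$. The propagator in $I_2$ has norm at most one for every $\mu<E_0$, and this is why our estimates survive condensation. Using $\sqrt{u_1}+\sqrt{u_2}\le\sqrt{2\sigma}$, we find
\begin{equation}
|I_2|\le\frac{\kappa^4t_0^2}{4}\,e^{t_0}\int_0^1\sigma\,e^{-(b+1)t_0\sigma}\Big(g+\kappa\sqrt{t_0\sigma/2}\Big)^2\dd\sigma .
\end{equation}
As $g^2\le2V\le2(b+1)$, we have $g^2e^{-(b+1)t_0\sigma}\le2/(et_0\sigma)$. The integrand is thus at most $2(1+\sqrt e\,|t|/2)^2/(et_0)\le2e^{\sqrt e|t|}/(et_0)$. Since $1/6+1/(2e)<0.36$ and $1+\sqrt e<3$, we obtain
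\begin{equation}\label{eq:short}
|\delta k(t)|\le0.36\,\kappa^4\,t_0\,e^{3|t|},
\end{equation}
independent of the position and the chemical potential.

\subsection{Density in a general trap}
All long times are collected in the diagonal of the Green function $2\pi(H-\mu)^{-1}$, from which we remove the logarithmic divergence,
\begin{equation}\label{eq:G}
G_\mu(\bm r)=\lim_{\delta\to0}\Big[\int_\delta^\infty k(t)\,\dd t+\ln\delta+\gamma\Big].
\end{equation}
The limit exists by Eq.~(\ref{eq:short}) and does not depend on the temperature. From this definition,
\begin{equation}
\int_{\eps/2}^\infty k\,\dd t=G_\mu-\gamma-\ln\frac\eps2+\Ein(v/2)-\int_0^{\eps/2}\delta k\,\dd t .
\end{equation}
We insert this and Eq.~(\ref{eq:S0}) into Eq.~(\ref{eq:AP}) with $a=1/2$. The exponential integrals cancel, and
\begin{equation}\label{eq:exact}
D=G_\mu+\ln\frac{b}{1-e^{-\eps b}}+S_{1/2}[\delta k]-\int_0^{\eps/2}\delta k\,\dd t .
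\end{equation}
By Eq.~(\ref{eq:short}), the last term is at most $0.36\,e^{0.15}\eps^2/8<0.053\,\eps^2$ in magnitude. On the line $t=\eps(1/2+iy)$ we have $\kappa^2=1+4y^2$ and $3|t|\le0.15+0.3y$. With $q=2\pi-0.3$, this gives
\begin{equation}
|S_{1/2}[\delta k]|\le0.36\,e^{0.15}\eps^2\int_0^\infty(1+4y^2)^2e^{-qy}\dd y
=0.36\,e^{0.15}\eps^2\Big(\frac1q+\frac{16}{q^3}+\frac{384}{q^5}\Big)<0.123\,\eps^2 .
\end{equation}
We have thus proved our main result. For every trap of the class defined above, every $\bm r$, every $\mu<E_0$, and every $\eps\le1/10$,
\begin{equation}\label{eq:main}
\boxed{\;\Big|D(\bm r)-\ln\frac{V(\bm r)-\mu}{1-e^{-\eps[V(\bm r)-\mu]}}-G_\mu(\bm r)\Big|\le\frac{\eps^2}{5}.\;}
\end{equation}
The logarithm is smooth where $V-\mu$ changes sign. For a homogeneous gas $G_\mu=-\ln b$, and we recover the LDA.

The order $\eps^2$ of the error is optimal. At the center of the harmonic trap with $\mu=0$, we have $\delta k=1/\sinh t-1/t=-t/6+O(t^3)$. The last two terms of Eq.~(\ref{eq:exact}) then give $-\eps^2/144+\eps^2/48=\eps^2/72$ to leading order.

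\subsection{Implementation for the harmonic trap}
From here on $V=r^2/2$ and $E_0=1$. With $\tau=\tanh(t/2)$, Mehler's formula gives $k(t)=e^{\mu t-\tau r^2}/\sinh t$, so that
\begin{equation}\label{eq:weights}
D(r)=\sum_{j\ge1}w_je^{-\tau_jr^2},\qquad w_j=\frac{\eps\,e^{\mu j\eps}}{\sinh j\eps},\qquad\tau_j=\tanh\frac{j\eps}2 .
\end{equation}
As $\dd t/\sinh t=\dd\tau/\tau$, Eq.~(\ref{eq:G}) becomes
\begin{equation}\label{eq:Gho}
G_\mu(r)=\gamma+\ln2+\int_0^1\Big[\Big(\frac{1+\tau}{1-\tau}\Big)^{\mu}e^{-\tau r^2}-1\Big]\frac{\dd\tau}{\tau}.
\end{equation}

Profiles are often fitted on a logarithmic scale, which calls for a small relative error even in the far tail. For that reason we keep the term $j=1$ exactly and use Eq.~(\ref{eq:AP}) with $a=3/2$. This gives $D=\Phi+S_{3/2}[\delta k]$, where
\begin{equation}\label{eq:Phi}
\Phi(r)=w_1e^{-\tau_1r^2}+\int_{\tau_*}^1\Big(\frac{1+\tau}{1-\tau}\Big)^{\mu}e^{-\tau r^2}\frac{\dd\tau}{\tau}
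+\ln\frac{3v/2}{1-e^{-v}}+\gamma-\Ein(3v/2)-e^{-v},
\end{equation}
with $\tau_*=\tanh(3\eps/4)$ and $v=\eps(r^2/2-\mu)$.

To bound the remainder we set $t=\eps\zeta$ with $\zeta=3/2+iy$. On this line, both $\operatorname{Re}t/2$ and $\operatorname{Re}\tau=\sinh t_0/(\cosh t_0+\cos\eps y)$ are at least $\tau_*$. For $|t|\le1$, comparison with the power series of $\csc$ and $\tan$ gives $|1/\sinh t-1/t|\le0.189|t|$ and $|\tau-t/2|\le0.047|t|^3$. Hence
\begin{equation}
|\delta k|\le e^{\mu t_0-\tau_*r^2}\big(0.189\,|t|+0.047\,r^2|t|^2\big),\qquad|t|\le1 .
\end{equation}
Furthermore, $D\ge w_1e^{-\tau_1r^2}$, $\mu<1$, and $\tau_*-\tau_1\ge0.248\,\eps$ together imply
\begin{equation}
e^{\mu t_0-\tau_*r^2}\le1.054\,D\,e^{-0.248\eps r^2}.
\end{equation}
Using $r^2e^{-0.248\eps r^2}\le1.49/\eps$ and $|\zeta|\le2|\zeta|^2/3$, we find $\eps|\delta k|\le0.21\,D\eps^2|\zeta|^2$ for $|t|\le1$.

For $|t|>1$ we have $y>0.98/\eps$. Bounding $k$ and $k_0$ separately, with $|\sinh t|\ge\sinh t_0$, gives $\eps|\delta k|\le1.054\,(2/3+\eps)D<D$. The two ranges together give
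\begin{equation}
\frac{|S_{3/2}[\delta k]|}{D}\le0.42\,\eps^2\Big(\frac94\,\frac{\ln2}{2\pi}+\frac2{(2\pi)^3}\Big)+e^{-6/\eps}<0.109\,\eps^2 .
\end{equation}
Thus, for all $r\ge0$, $\mu<1$, and $\eps\le1/10$,
\begin{equation}\label{eq:relative}
\boxed{\;|\Phi(r)/D(r)-1|\le\eps^2/9 .\;}
\end{equation}
No wave functions are required to evaluate $\Phi$.

\subsection{Finite aperture}
In momentum space, Mehler's kernel between $\bm p+\bm\eta$ and $\bm p-\bm\eta$ equals $e^{-\tau p^2-\eta^2/\tau}/(2\pi\sinh t)$. Transforming back to position space gives
\begin{equation}
D_K(r)=\sum_jw_j\,\big\langle\chi\cos(2\bm\eta\cdot\bm r)\big\rangle_j .
\end{equation}
The brackets denote the average over $\bm p$ and $\bm\eta$ with the normalized weight $e^{-\tau p^2-\eta^2/\tau}/\pi^2$ at $\tau=\tau_j$. The function $\chi$ equals one if both $|\bm p\pm\bm\eta|\le K$, and zero otherwise.

By convexity, $\chi=1$ implies $p\le K$. Let $\ell(\eta)\ge0$ be the probability, at fixed $\bm\eta$, that $p\le K$ but $\chi=0$. The probability that $p\le K$ is $1-e^{-\tau K^2}$, and $\langle\cos(2\bm\eta\cdot\bm r)\rangle=e^{-\tau r^2}$. Therefore
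\begin{equation}\label{eq:split}
D_K(r)=D(r)-D\big(\sqrt{r^2+K^2}\big)-\sum_jw_j\,\big\langle\ell\cos(2\bm\eta\cdot\bm r)\big\rangle_j .
\end{equation}
The second term removes the photons that miss the lens, and the third describes diffraction at its rim. To estimate the latter we abbreviate
\begin{equation}
Y=\tau K^2,\qquad X=Y/(1+\tau^2)=E_K\tanh t .
\end{equation}

We first bound $\langle\ell\rangle$ from above. The probability that $|\bm p+\bm\eta|>K$ is $e^{-X}$. Hence $\langle\ell\rangle=e^{-X}-e^{-Y}+\Pi$, where $\Pi$ denotes the probability that $|\bm p+\bm\eta|\le K<|\bm p-\bm\eta|$. The required bound on $\Pi$ is a case of an inequality of Ledoux~\cite{Ledoux}, and it follows from a standard rotation argument. We write $\bm p=\bm\xi_1\cos\alpha$ and $\bm\eta=\bm\xi_2\sin\alpha$ with $\tan\alpha=\tau$. The components of $\bm\xi_1$ and $\bm\xi_2$ are independent Gaussians with the common variance $\varsigma^2=K^2/2X$. The path $\bm\xi(\phi)=\bm\xi_1\cos\phi-\bm\xi_2\sin\phi$, with $|\phi|\le\alpha$, runs from $\bm p+\bm\eta$ to $\bm p-\bm\eta$. At each $\phi$ its position and velocity are independent, and both are distributed as $\bm\xi_1$.

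The probability $\Pi$ is at most the mean number of outward crossings of the circle of radius $K$. By Rice's formula, this number is $2\alpha$ times the radial probability density $Ke^{-X}/\varsigma^2$ times the mean positive part of the radial velocity, $\varsigma/\sqrt{2\pi}$. Since $\alpha\le\tau$,
\begin{equation}\label{eq:upper}
\langle\ell\rangle\le e^{-X}-e^{-Y}+2\tau\sqrt{X/\pi}\,e^{-X},\qquad e^{-X}-e^{-Y}\le\tau^2Xe^{-X}.
\end{equation}

Next we bound $\ell$ from below. Inside the disk $p\le K$, the probability density of $\bm p$ is at least $\tau e^{-Y}/\pi$. The part of the disk with $\chi=0$ has area $4\int_0^{\min(\eta,K)}\sqrt{K^2-u^2}\,\dd u\ge4K\eta-4\eta^3/3K$. Thus
\begin{equation}
\ell(\eta)\ge C\eta-C\eta^3/3K^2,\qquad C=4\tau Ke^{-Y}/\pi ,
\end{equation}
and consequently $|\ell-C\eta|\le\ell-C\eta+2C\eta^3/3K^2$. We average this using $\langle\eta\rangle=\sqrt{\pi\tau}/2$, $\langle\eta^3\rangle=3\sqrt\pi\,\tau^{3/2}/4$, Eq.~(\ref{eq:upper}), and $Y\ge X$. The result is
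\begin{equation}\label{eq:R}
R\equiv\langle|\ell-C\eta|\rangle\le\tau^2e^{-X}\Big[X\big(1+2\tau\sqrt{X/\pi}\big)+\frac{2\tau}{\sqrt{\pi X}}\Big].
\end{equation}
Dropping the last sum in Eq.~(\ref{eq:split}) causes an error of at most $\sum_jw_j\langle\ell\rangle_j$. Replacing $\ell$ by $C\eta$ instead causes an error of at most $\sum_jw_jR_j$. The sum then becomes a series of standard Hankel integrals,
\begin{equation}
\Delta(r)=\frac{2K}{\sqrt\pi}\sum_jw_j\,\tau_j^{3/2}e^{-\tau_jK^2}\,{}_1F_1\big(\tfrac32;1;-\tau_jr^2\big),
\end{equation}
where ${}_1F_1$ denotes the confluent hypergeometric function.

It remains to sum the errors, for which we assume $E_K\ge20$. For the terms with $t=j\eps>3/4$ we have $X\ge0.635E_K\ge12.7$. Both $\langle\ell\rangle$ and $R$ are then at most
\begin{equation}
e^{-X}\big(X+2X^{3/2}/\sqrt\pi+2/\sqrt{\pi X}\big)\le e^{-0.64X}\le e^{-0.4E_K}.
\end{equation}
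As $\sum_jw_j=D(0)$, these terms contribute at most $D(0)e^{-0.4E_K}$.

For the terms with $t\le3/4$ we set $Z=E_Kt=jA$. Then $0.846Z\le X\le Z$, $\tau\le Z/2E_K$, and $w_j\le(A/Z)e^{0.05Z}$. It follows that $2\tau\sqrt{X/\pi}\le0.11Z$ and $2\tau/\sqrt{\pi X}\le0.031\sqrt Z$. Equations~(\ref{eq:upper}) and~(\ref{eq:R}) now give
\begin{align}
w_j\langle\ell\rangle_j&\le\frac{A}{E_K}\Big(\sqrt{Z/\pi}+\frac{Z^2}{80}\Big)e^{-0.796Z},\label{eq:sum1}\\
w_jR_j&\le\frac{A}{4E_K^2}\Big(Z^2e^{-0.686Z}+0.031\,Z^{3/2}e^{-0.796Z}\Big).\label{eq:sum2}
\end{align}
For $n=0,1,2$ and any $q>0$, we have $A\sum_jZ^ne^{-qZ}\le n!/q^{n+1}$. After summing the geometric series, these three bounds are the inequalities $e^x-1\ge x$, $\sinh x\ge x$, and $(\sinh x/x)^3\ge\cosh x$, the last of which is due to Lazarevi\'c. The Cauchy-Schwarz inequality then gives the bounds $q^{-3/2}$ for $n=1/2$ and $\sqrt2\,q^{-5/2}$ for $n=3/2$. The sums of Eqs.~(\ref{eq:sum1}) and~(\ref{eq:sum2}) are therefore below $0.85/E_K$ and $1.6/E_K^2$, respectively. We conclude that for all $r$, all $\mu<1$, and $E_K\ge20$,
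\begin{align}
\big|D_K(r)-D(r)+D\big(\sqrt{r^2+K^2}\big)\big|&\le\frac1{E_K}+D(0)\,e^{-0.4E_K},\label{eq:image1}\\
\big|D_K(r)-D(r)+D\big(\sqrt{r^2+K^2}\big)+\Delta(r)\big|&\le\frac2{E_K^2}+D(0)\,e^{-0.4E_K}.\label{eq:image2}
\end{align}
An existing fit function can thus be corrected for the aperture by subtracting a shifted copy of itself.

\section{Results}
\subsection{Radial profiles}
Equation~(\ref{eq:main}) resolves the thermal cloud underneath the condensate. We subtract $2e^{-r^2}/(1-\mu)$ from Eq.~(\ref{eq:Gho}), using $2/(1-\mu)=4\int_0^1[(1+\tau)/(1-\tau)]^\mu(1+\tau)^{-2}\dd\tau$. The limit $\mu\to1$ can then be taken under the integral, and partial fractions give
\begin{equation}
G_\mu(r)-\frac{2e^{-r^2}}{1-\mu}\to\gamma+\ln2-\Ein(r^2)-2e^{-r^2}\big[\Ein(-r^2)+\ln2\big].
\end{equation}
The ground state contributes $\eps N_0e^{-r^2}$ to $D$, where $\eps N_0=2/(1-\mu)-\eps+o(1)$. The saturated thermal cloud therefore has the central phase-space density $\ln(e^\gamma/2\eps)+\eps/2+O(\eps^2)$, in agreement with the known logarithmic growth~\cite{Mullin1997,Beau}.

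To see how the aperture changes the cloud, we let $\eps\to0$ at fixed $A$ and fixed $\nu=\eps r^2/2>0$, the potential energy in units of $\kB T$. We take the cloud to be saturated, $\eps\mu\to0$, with $D(0)$ at most a power of $1/\eps$. In Eq.~(\ref{eq:weights}), the terms with $j\eps\le3/4$ tend to $e^{-j\nu}/j$ and are dominated by $e^{3/4}e^{-j\nu/2}$. The others sum to at most $D(0)e^{-r^2/3}\to0$. Hence $D\to-\ln(1-e^{-\nu})$, and Eq.~(\ref{eq:image1}) gives
\begin{equation}\label{eq:limit}
D_K\to\ln\Big(1+\frac{\theta}{e^\nu-1}\Big),\qquad\theta=1-e^{-A}.
\end{equation}
This is the LDA with a truncated momentum integral. Its tail is $\theta e^{-\nu}$, so the aperture lowers the tail without changing its slope. The steepening reported in Ref.~\cite{Greveling} can only arise, within this model, from the crossover in which $D_K/D$ falls from one to $\theta$.

In fact no pupil can steepen the asymptotic tail beyond a relative amount of order $\eps^2$, whatever its shape or aberrations. Mehler's formula can be written as $e^{-\eps H}=e^{-\tau_1p^2/2}e^{-r^2\sinh(\eps)/2}e^{-\tau_1p^2/2}$. The image of the term $j=1$ is therefore proportional to the convolution of $e^{-r^2\sinh(\eps)/2}$ with $|\varphi|^2$, where $\varphi$ is the inverse Fourier transform of $Pe^{-\tau_1p^2/2}$. This is the known decomposition of a Gaussian source into shifted coherent beams~\cite{Gori}. All other terms are nonnegative, and the angular average of $e^{\bm r\cdot\bm x\sinh\eps}$ is at least one. For any bounded nonzero $P$, the radially averaged image is thus at least a positive constant times $e^{-r^2\sinh(\eps)/2}$.

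\subsection{Fitting}
The fitted temperature is nevertheless biased. At each radius, Eq.~(\ref{eq:limit}) equals the unfiltered profile $-\ln(1-e^{-\nu T/T'})$ at the apparent temperature
\begin{equation}
T'(\nu)=\frac{\nu\,T}{\ln[1+(e^\nu-1)/\theta]}.
\end{equation}
Bernoulli's inequality gives $e^\nu<1+(e^\nu-1)/\theta<e^{\nu/\theta}$, so that $\theta T<T'(\nu)<T$.

Now consider a fit of the unfiltered saturated profile to Eq.~(\ref{eq:limit}) at finitely many radii, with the correct detection efficiency. The cost function may be any increasing function of the absolute residuals, linear or logarithmic. The model increases with temperature at every radius. Outside the range of the values $T'(\nu)$, all residuals can therefore be reduced at once, and so
\begin{equation}\label{eq:bracket}
(1-e^{-A})\,T<T_{\mathrm{fit}}<T .
\end{equation}
Both bounds are sharp, as $T'\to\theta T$ for $\nu\to0$ and $T'\to T$ for $\nu\to\infty$. The bias disappears if Eq.~(\ref{eq:limit}) itself is fitted, and this needs no calibration. The coefficient of $\ln\nu$ at small $\nu$ fixes the efficiency, the slope of the tail fixes $T$, and its height fixes $\theta$.

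\begin{table}[b]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Diameter [mm] & $E_K$ & $A$ & $F$ & $\theta T$ [K] & Scaled $T_{\mathrm{fit}}$ [K] & Reported $T_{\mathrm{fit}}$ [K]\\
\hline
12.7 & 27 & 0.14 & 0.26 & 40 & 129 & 122.1\\
19.0 & 60 & 0.31 & 0.43 & 81 & 166 & 168.5\\
25.4 & 105 & 0.55 & 0.58 & 128 & (194) & 194.0\\
\hline
\end{tabular}
\caption{The three apertures of Ref.~\cite{Greveling}. The scaled temperatures follow from $T_{\mathrm{fit}}\propto\sqrt F$, normalized to the last row.}
\label{table}
\end{table}

In Table~\ref{table} we evaluate these expressions for the three apertures of Ref.~\cite{Greveling}, which were 75~mm from the cavity. The published fits imply $\hbar\Omega/\kB=1.576$~K. We assume the typical values $T=300$~K, $\lambda_{\mathrm{cutoff}}=590$~nm, and $n_0=1.43$, so that $\eps\approx1/190$. Integrating Eq.~(\ref{eq:limit}) over $\nu$ gives the collected fraction of the thermal photons,
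\begin{equation}
F=1-\frac{6}{\pi^2}\operatorname{Li}_2(e^{-A}),
\end{equation}
where $\operatorname{Li}_2$ denotes the dilogarithm. The largest aperture, which appeared sufficient in Ref.~\cite{Greveling}, collects only 58\% of them. For Eq.~(\ref{eq:bracket}) to guarantee a bias below 5\%, one needs $\mathrm{NA}\approx0.39$ instead of $0.17$.

All three reported temperatures lie within the bounds of Eq.~(\ref{eq:bracket}). The efficiency in Ref.~\cite{Greveling} was calibrated from the fits themselves, however, so we also make a comparison that does not depend on it. A fit at fixed efficiency that reproduces the number of thermal photons has $T_{\mathrm{fit}}^2\propto F$. This predicts the ratios $0.67:0.86:1$ without adjustable parameters, whereas the reported ratios are $0.63:0.87:1$. These comparisons are consistency checks, as we have not refitted the data. They do not exclude a contribution from incomplete thermalization, which also affects the size of the cloud~\cite{Marelic2015,Keeling}.

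\section{Conclusion}
For an ideal photon gas in any two-dimensional trap of bounded curvature, one temperature-independent function repairs the local density approximation. The remaining error in the phase-space density is below $\eps^2/5$ everywhere, below and above the transition. In the harmonic trap, a single integral replaces the summation of eigenstates with a relative error below $\eps^2/9$. Finally, a finite aperture subtracts a shifted copy of the profile and adds a small, explicit diffraction term. The resulting bias is large enough to account for the low temperatures fitted in Ref.~\cite{Greveling}, and it can be removed in the analysis.

\begin{thebibliography}{99}
\bibitem{Klaers} J. Klaers, J. Schmitt, F. Vewinger, and M. Weitz, Nature \textbf{468}, 545 (2010).
\bibitem{Greveling} S. Greveling, K. L. Perrier, and D. van Oosten, arXiv:1712.07888.
\bibitem{Damm} T. Damm, D. Dung, F. Vewinger, M. Weitz, and J. Schmitt, Nat. Commun. \textbf{8}, 158 (2017).
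\bibitem{Mullin2000} W. J. Mullin, Am. J. Phys. \textbf{68}, 120 (2000).
\bibitem{vanZyl} B. P. van Zyl, R. K. Bhaduri, A. Suzuki, and M. Brack, Phys. Rev. A \textbf{67}, 023609 (2003).
\bibitem{Beau} M. Beau and B. Savoie, J. Math. Phys. \textbf{55}, 053301 (2014), arXiv:1306.3639.
\bibitem{Camacho} A. Camacho-Guardian, L. Kleebank, F. Vewinger, M. Weitz, J. Schmitt, R. Paredes, and V. Romero-Roch\'in, arXiv:2606.11338.
\bibitem{Hoppeler} R. Hoppeler, J. Viana Gomes, and D. Boiron, Eur. Phys. J. D \textbf{41}, 157 (2007).
\bibitem{Prokofev} N. Prokof'ev and B. Svistunov, Phys. Rev. A \textbf{66}, 043608 (2002).
\bibitem{FKSS} J. Fr\"ohlich, A. Knowles, B. Schlein, and V. Sohinger, Commun. Math. Phys. \textbf{356}, 883 (2017).
\bibitem{LNR} M. Lewin, P. T. Nam, and N. Rougerie, Invent. Math. \textbf{224}, 315 (2021).
\bibitem{Caraci} C. Caraci, A. Knowles, A. Ranallo, and P. Torres Giesteira, arXiv:2603.12241.
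\bibitem{Marelic2016} J. Marelic, B. T. Walker, and R. A. Nyman, Phys. Rev. A \textbf{94}, 063812 (2016).
\bibitem{Hopkins} H. H. Hopkins, Proc. R. Soc. London A \textbf{217}, 408 (1953).
\bibitem{Simon} B. Simon, Bull. Am. Math. Soc. \textbf{7}, 447 (1982).
\bibitem{Ledoux} M. Ledoux, Bull. Sci. Math. \textbf{118}, 485 (1994).
\bibitem{Mullin1997} W. J. Mullin, J. Low Temp. Phys. \textbf{106}, 615 (1997).
\bibitem{Gori} F. Gori and C. Palma, Opt. Commun. \textbf{27}, 185 (1978).
\bibitem{Marelic2015} J. Marelic and R. A. Nyman, Phys. Rev. A \textbf{91}, 033813 (2015).
\bibitem{Keeling} J. Keeling and P. Kirton, Phys. Rev. A \textbf{93}, 013829 (2016).
\end{thebibliography}

\end{document}
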